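# A short proof of the spectral mapping theorem for essential spectra in the regularized functional calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oliva-Maza proved spectral mapping theorems for the extended spectrum and eight extended essential spectra in the regularized functional calculus of a bisectorial-like operator. We give a short proof of the full result. A Bézout identity writes $f(A)$ as a quotient of two bounded operators, which removes all domain questions. Cauchy's formula modulo a closed ideal then treats the singular points of the calculus like all other points. We also settle the remaining case, the spectrum defined by finite ascent and descent: one inclusion always holds and the other can fail.

## 1. Introduction

We prove the following theorem. The notation is recalled in Section 2.

**Theorem A** (Oliva-Maza [11, Theorem 4.8]). *Let $A$ be a bisectorial-like operator, and let $f\in\mathcal M(A)$ be quasi-regular. Then*
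$$
\begin{aligned}
f(\tilde\sigma_i(A))&\subseteq\tilde\sigma_i(f(A)) &&(0\le i\le 8,\ i\ne7),\\
\tilde\sigma_i(f(A))&\subseteq f(\tilde\sigma_i(A)) &&(0\le i\le 8,\ i\ne6).
\end{aligned}
$$
*In particular, equality holds for $i\in\{0,1,2,3,4,5,8\}$.*

**Previous results.** For the Dunford–Taylor calculus these relations are due to Gramsch and Lay [3]. González and Onieva [2] gave simpler proofs by factoring out zeros. In Haase's regularized calculus [4], $f(A)$ may be unbounded, and $f$ need not be meromorphic at the *singular points*, where the contour touches the spectrum. Haase [5] proved the case $i=0$ for sectorial operators, under a stronger hypothesis on $f$ at those points.

The only proof of Theorem A that I know is the one in [11]. It consists of eight lemmas and four propositions, and rests on four further lemmas about the calculus. It factors unbounded operators while tracking their domains, and it restricts the calculus to spectral subspaces. It then distinguishes cases according to how the spectrum and the essential spectrum accumulate at the singular points. The value $\infty$ needs an additional reduction.

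**What is new.** The proof below consists of three short lemmas and one proposition. It rests on two observations.

1. One can write $f=p/q$ with $p,q$ coprime in the algebra $\mathcal E$ of the bounded calculus. Then $\mu-f(A)$ has the same kernel and range as the bounded operator $(\mu q-p)(A)$, and the domain of $f(A)$ is the range of $q(A)$.
2. If $h\in\mathcal E$ vanishes at a spectral point $\lambda$, singular or not, then $h(A)$ is a norm limit of multiples of a bounded version of $\lambda-A$. Because the Fredholm classes are open, this is as useful as exact divisibility.

We need no restriction of the calculus to subspaces and no analysis of accumulation at singular points. It does not matter whether $f(A)$ has a resolvent. The inputs are the definition of the calculus, elementary Gelfand theory, and three textbook facts about bounded Fredholm operators. We use no lemma of [11] and none of the spectral mapping theorems of [2, 3, 5].

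The method also answers the question about $\tilde\sigma_9$ raised after [11, Theorem 4.8]. Constant functions give trivial counterexamples there, so the interesting functions are those that are nowhere locally constant.

**Theorem B.** *Under the hypotheses of Theorem A, $\tilde\sigma_9(f(A))\subseteq f(\tilde\sigma_9(A))$. The inclusion can be strict, even when $A$ is skew-adjoint and $f\in\mathcal E$ is nowhere locally constant.*

**Borrowed ideas.** The use of characters to prove spectral mapping theorems is classical [6]; for sectorial operators see [1, Section 9]. The description of the Browder spectrum through commuting compact operators is also classical; compare [3, 9]. Parametrizing a graph by a coprime factorization is standard in control theory [12], and commuting Bézout identities underlie the regularities of Kordula and Müller [8]. The last step of Proposition 4 factors out zeros as in [2].

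## 2. Definitions and standard facts

### The spectra

Let $X$ be an infinite-dimensional complex Banach space, and let $\mathbb C_\infty$ be the Riemann sphere. For a closed operator $T$ on $X$ with domain $D(T)$, put $\operatorname{nul}T=\dim\ker T$ and $\operatorname{def}T=\operatorname{codim}\operatorname{ran}T$.

The set $\sigma_i(T)$ consists of the $\mu\in\mathbb C$ with $\mu-T\notin\Phi_i$. The set $\tilde\sigma_i(T)$ is either $\sigma_i(T)$ or $\sigma_i(T)\cup\{\infty\}$. Both are specified by the following table.

| $i$ | $T\in\Phi_i$ means | $\infty\notin\tilde\sigma_i(T)$ means |
|---|---|---|
| 0 | $\operatorname{nul}T=\operatorname{def}T=0$ | $D(T)=X$ |
| 1 | $\operatorname{nul}T,\operatorname{def}T<\infty$ | $\operatorname{codim}D(T)<\infty$ |
| 2 | $\operatorname{nul}T<\infty$, $\operatorname{ran}T$ complemented | $D(T)$ complemented |
| 3 | $\operatorname{def}T<\infty$, $\ker T$ complemented | $\operatorname{codim}D(T)<\infty$ |
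| 4 | $\operatorname{nul}T<\infty$, $\operatorname{ran}T$ closed | $D(T)$ closed |
| 5 | $\operatorname{def}T<\infty$ | $\operatorname{codim}D(T)<\infty$ |
| 6 | $T\in\Phi_4\cup\Phi_5$ | $D(T)$ closed |
| 7 | $\operatorname{nul}T=\operatorname{def}T<\infty$ | $D(T)=X$ |
| 8 | $T\in\Phi_7$, ascent $=$ descent $<\infty$ | $D(T)=X$ |
| 9 | finite ascent and descent | $D(T^n)=D(T^{n+1})$ for some $n$ |

The ascent is the least $n$ with $\ker T^n=\ker T^{n+1}$, and the descent is the least $n$ with $\operatorname{ran}T^n=\operatorname{ran}T^{n+1}$. Every class contains $\Phi_0$, and $\Phi_8\subseteq\Phi_i\subseteq\Phi_6$ for $1\le i\le7$.

We use the following facts about **bounded** operators $S,T\in\mathcal L(X)$; see [10, Chapter III] and [7, Section IV.5].

* **(F1)** Suppose $ST=TS$. If $ST\in\Phi_i$ and $i\in\{0,\dots,6,8\}$, then $S\in\Phi_i$. If $S,T\in\Phi_i$ and $i\in\{1,\dots,5,7\}$, then $ST\in\Phi_i$.
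* **(F2)** The set $\Phi_i\cap\mathcal L(X)$ is norm open for $0\le i\le6$.
* **(F3)** $T\in\Phi_8$ if and only if $T\in\Phi_6$ and $0$ is not an interior point of $\sigma(T)$. In that case either $T$ is invertible, or $0$ is an isolated spectral point whose Riesz projection has finite rank.

For $i=2,3$, (F1) and (F2) follow from Yood's description of these classes as the left and the right invertible operators modulo compact operators [13]. Fact (F3) is the usual consequence of the punctured neighbourhood theorem.

### The calculus

The definitions are those of [11]. Fix $a\ge0$ and $0<\omega\le\pi/2$. For $0<\varphi<\omega$, let $\Sigma_\varphi$ be the complement in $\mathbb C$ of the two closed sectors
$$\pm\{a+te^{\mathrm i\theta}:t\ge0,\ |\theta|\le\varphi\}.$$
A closed operator $A$ is *bisectorial-like* if, for each such $\varphi$, we have $\sigma(A)\subseteq\overline{\Sigma_\varphi}$ and the function $\min(|z-a|,|z+a|)\,\|(z-A)^{-1}\|$ is bounded outside $\overline{\Sigma_\varphi}$. Put
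$$K=\tilde\sigma_0(A),\qquad M=K\cap\{-a,a,\infty\}.$$

An *admissible domain* $\Omega$ is obtained from some $\Sigma_\varphi$ by deleting, around each point of $\{-a,a,\infty\}\setminus M$, a closed disc of $\mathbb C_\infty$ disjoint from $K$. Thus $K\setminus M\subseteq\Omega\subseteq\mathbb C\setminus M$. Slightly increasing $\varphi$ and the discs gives an admissible domain $\Omega'$ whose closure in $\mathbb C_\infty$ lies in $\Omega\cup M$. We call this *shrinking* $\Omega$. Functions that agree on an admissible domain are identified.

A meromorphic function $h$ on an admissible domain is *regular at $d\in M$* if it has a finite limit $h(d)$ at $d$ and, for some $\varphi\in(0,\omega)$, the function
$$\frac{|h(z)-h(d)|}{|z-d|}\qquad(\text{with denominator }|z|\text{ if }d=\infty)$$
is integrable near $d$ along the rays $\pm\{a+te^{\mathrm i\theta}:t>0\}$ whenever $\varphi<|\theta|\le\pi/2$.

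The functions regular at $d$ form an algebra containing every function holomorphic at $d$. This algebra contains $1/h$ whenever it contains $h$ and $h(d)\neq0$. Both assertions hold because products and reciprocals are locally Lipschitz operations.

A function $f$ is *quasi-regular* if, at each $d\in M$, either $f$ or $1/f$ is regular. It then defines a continuous map $\Omega\cup M\to\mathbb C_\infty$.

Let $\mathcal E$ be the algebra of holomorphic functions on admissible domains that are regular at every point of $M$. Fix a real $b>a$. Every $h\in\mathcal E$ has the form
$$h(z)=c_0+\frac{c_1}{b-z}+\frac{c_2}{b+z}+h_0(z),\qquad h_0\in\mathcal E,\quad h_0|_M=0.$$
The bounded calculus is the unital algebra homomorphism $\mathcal E\to\mathcal L(X)$ given by
$$h(A)=c_0I+c_1(b-A)^{-1}+c_2(b+A)^{-1}+\frac1{2\pi \mathrm i}\int_{\partial\Omega'}h_0(z)(z-A)^{-1}\,dz. \tag{1}$$
Here $\Omega'$ is a shrinking of the domain of $h$, and the integral converges absolutely in operator norm.

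Finally, $\mathcal M(A)$ consists of the meromorphic functions $f$ on admissible domains for which there is an $e\in\mathcal E$ with $ef\in\mathcal E$ and $e(A)$ injective. For such $f$ one defines $f(A)=e(A)^{-1}(ef)(A)$.

### Notation

Put
$$r(z)=\frac1{b-z},\qquad R=(b-A)^{-1},\qquad s_\lambda=r-r(\lambda),\qquad S_\lambda=s_\lambda(A)=R-r(\lambda)I,$$
where $\lambda\in\mathbb C_\infty\setminus\{b\}$ and $r(\infty)=0$. The only zero of $s_\lambda$ on the sphere is a simple zero at $\lambda$. Hence
$$h\in\mathcal E\text{ holomorphic on }\Omega,\quad \lambda\in\Omega,\quad h(\lambda)=0\quad\Longrightarrow\quad h/s_\lambda\in\mathcal E. \tag{2}$$

## 3. Reduction to bounded operators

Products of operators have their natural domains, and equalities of operators include equality of domains.

**Lemma 1.** *Let $P,Q\in\mathcal L(X)$, with $Q$ injective, and suppose that $T=Q^{-1}P=PQ^{-1}$. Then, for $0\le i\le9$ and $\mu\in\mathbb C$,*
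$$\mu\in\tilde\sigma_i(T)\iff\mu Q-P\notin\Phi_i,\qquad\qquad \infty\in\tilde\sigma_i(T)\iff Q\notin\Phi_i.$$

*Proof.* Put $H=\mu Q-P$. Then $\mu-T=Q^{-1}H=HQ^{-1}$, so
$$(\mu-T)^n=Q^{-n}H^n=H^nQ^{-n}.$$
Thus $(\mu-T)^n$ and $H^n$ have the same kernel and the same range. Membership in $\Phi_i$ depends only on these subspaces, which proves the first equivalence.

The same formula gives $D(T^n)=\operatorname{ran}Q^n$. Since $Q$ is injective, the condition $Q\in\Phi_i$ is exactly the condition on $T$ in the last column of the table. For $i=6$, recall that an operator range of finite codimension is closed. ∎

We can apply this to $A=R^{-1}(bR-I)=(bR-I)R^{-1}$. For $\lambda\in\mathbb C\setminus\{b\}$ we have $\lambda R-(bR-I)=(\lambda-b)S_\lambda$, and $S_\infty=R$. As $b\notin K$, we obtain
$$\tilde\sigma_i(A)=\{\lambda\in\mathbb C_\infty\setminus\{b\}:S_\lambda\notin\Phi_i\}=r^{-1}(\sigma_i(R)). \tag{3}$$

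**Lemma 2.** *Let $f\in\mathcal M(A)$ be quasi-regular. There are $p,q,u,v\in\mathcal E$ such that*
$$f=p/q,\qquad up+vq=1.$$
*Moreover, $q(A)$ is injective and $f(A)=q(A)^{-1}p(A)=p(A)q(A)^{-1}$.*

*Proof.* Choose $\nu\in\mathbb C\setminus f(M)$ such that $f-\nu$ vanishes identically on no component of the domain $\Omega$ of $f$. Only countably many values are excluded. The meromorphic function $g=1/(f-\nu)$ is regular at each point of $M$. At a point where $1/f$ is regular, this follows by writing $g=(1/f)/(1-\nu/f)$.

In particular, $g$ has no poles near $M$. After shrinking $\Omega$, it therefore has finitely many poles $\lambda_1,\dots,\lambda_n$, listed with multiplicity ($n=0$ is allowed). Put
$$s=\prod_j s_{\lambda_j},\qquad q=sg,\qquad p=s+\nu q.$$
Then $p,q\in\mathcal E$, $f=p/q$, and $q(\lambda_j)\ne0$ for every $j$. By (2),
$$u=\prod_j\frac{1-q/q(\lambda_j)}{s_{\lambda_j}}$$
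belongs to $\mathcal E$. Expanding the product of the numerators gives $us\in1+q\mathcal E$. Hence $up\in1+q\mathcal E$, that is, $up+vq=1$ for some $v\in\mathcal E$.

Let $e$ be as in the definition of $f(A)$, and put $w=u\,(ef)+ve\in\mathcal E$. Then $wq=e$ and $wp=ef$. Write $P,Q,U,V,W$ for the commuting bounded operators $p(A),q(A),u(A),v(A),w(A)$. Since $e(A)=WQ=QW$ is injective, so are $Q$ and $W$. Therefore
$$f(A)=(WQ)^{-1}WP=Q^{-1}P.$$

The graph of $Q^{-1}P$ is $\{(x,y):Px=Qy\}$. It contains every pair $(Q\xi,P\xi)$. Conversely, if $Px=Qy$, then $\xi=Vx+Uy$ satisfies $Q\xi=x$ and $P\xi=y$, because $UP+VQ=I$. So $Q^{-1}P=PQ^{-1}$. ∎

With $p,q$ as in Lemma 2, define $h_\mu=\mu q-p$ for $\mu\in\mathbb C$, and $h_\infty=q$. These functions belong to $\mathcal E$. The identity $up+vq=1$ extends to $M$ by continuity, so $p$ and $q$ have no common zero on $K$. Hence, for $\lambda\in K$, we have $f(\lambda)=\mu$ if and only if $h_\mu(\lambda)=0$. Together with Lemma 1, this gives, for all $\mu\in\mathbb C_\infty$ and $0\le i\le 9$,
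$$
\begin{aligned}
\mu\in f(\tilde\sigma_i(A))&\iff h_\mu\text{ has a zero on }\tilde\sigma_i(A),\\
\mu\in\tilde\sigma_i(f(A))&\iff h_\mu(A)\notin\Phi_i.
\end{aligned} \tag{4}
$$

## 4. The bounded case and the proof of Theorem A

Let $\mathcal B$ be the bicommutant of $R$ in $\mathcal L(X)$. It is a commutative unital Banach algebra, and it contains the inverse of each of its elements that is invertible in $\mathcal L(X)$. For $z\in\rho(A)$, the operator $I+(z-b)R=(z-A)R$ is invertible, and
$$(z-A)^{-1}\bigl(I+(z-b)R\bigr)=R. \tag{5}$$
So $\mathcal B$ contains all resolvents of $A$. By (1), it contains $h(A)$ for every $h\in\mathcal E$.

**Lemma 3.** *If $h\in\mathcal E$ and $\lambda\in K$, then $h(A)-h(\lambda)I$ belongs to the closed ideal $\overline{S_\lambda\mathcal B}$.*

*Proof.* We compute modulo this ideal, so that $R\equiv r(\lambda)I$. By (5),
$$(z-A)^{-1}\equiv(z-\lambda)^{-1}I\qquad(z\in\rho(A)),$$
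where $(z-\infty)^{-1}=0$. We substitute this in (1), which is allowed because the integral converges in norm and the ideal is closed. It remains to check that
$$\frac1{2\pi \mathrm i}\int_{\partial\Omega'}\frac{h_0(z)}{z-\lambda}\,dz=h_0(\lambda).$$

If $\lambda=\infty$, then $\lambda\in M$ and both sides vanish. For finite $\lambda$, the integral converges absolutely because $|z-\lambda|^{-1}\le\|(z-A)^{-1}\|$. For each $d\in M$, remove from $\Omega'$ the disc $|z-d|\le\varepsilon$, or the set $|z|\ge1/\varepsilon$ if $d=\infty$. Apply the residue theorem to what remains.

As $\varepsilon\to0$, the function $h_0$ tends uniformly to $0$ on the new boundary arcs. The integral of $|dz|/|z-\lambda|$ over these arcs stays bounded, even when $d=\lambda$. So the arcs contribute nothing in the limit. The left side therefore equals $h_0(\lambda)$ if $\lambda\in\Omega'$, and it equals $0=h_0(\lambda)$ if $\lambda\in M$. ∎

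Let $\mathcal J_0=\{0\}$, and let $\mathcal J_8$ be the closed ideal of compact operators in $\mathcal B$. For $T\in\mathcal B$ and $i\in\{0,8\}$,
$$T\in\Phi_i\iff T\text{ is invertible in }\mathcal B/\mathcal J_i. \tag{6}$$
This is clear for $i=0$. If $T\in\Phi_8$, its Riesz projection $\Pi$ at $0$ (possibly zero) lies in $\mathcal J_8$ by (F3), and $T+\Pi$ is invertible. Conversely, suppose that $TS-I$ is compact for some $S\in\mathcal B$. Then $TS\in\Phi_8$ by Riesz–Schauder theory, and $T\in\Phi_8$ by (F1).

By (3) and (6), $\tilde\sigma_8(A)$ is compact. Let $K^\circ$ be the interior of $K$ in $\mathbb C_\infty$. Since $r$ is a homeomorphism of the sphere, (3) and (F3) give
$$\tilde\sigma_8(A)=\tilde\sigma_6(A)\cup K^\circ. \tag{7}$$
Each point of $M$ is a limit of real numbers $x$ with $|x|>a$, and these lie in $\rho(A)$. So $K^\circ\subseteq K\setminus M\subseteq\mathbb C$, and every $h\in\mathcal E$ is holomorphic on $K^\circ$.

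**Proposition 4.** *Let $h\in\mathcal E$ and $0\le i\le8$.*

*(a) If $i\ne7$ and $h(A)\in\Phi_i$, then $h$ has no zero on $\tilde\sigma_i(A)$.*

*(b) If $i\ne6$ and $h$ has no zero on $\tilde\sigma_i(A)$, then $h(A)\in\Phi_i$.*

*Proof.* (a) Let $\lambda\in K$ be a zero of $h$. By Lemma 3, $h(A)$ is a norm limit of operators $S_\lambda B$ with $B\in\mathcal B$. The set $\Phi_i\cap\mathcal B$ is open in $\mathcal B$, by (F2) or (6). So some $S_\lambda B$ lies in $\Phi_i$. Then $S_\lambda\in\Phi_i$ by (F1), and $\lambda\notin\tilde\sigma_i(A)$ by (3).

(b) First let $i\in\{0,8\}$, and suppose that $h(A)\notin\Phi_i$. By (6), some character $\chi$ of $\mathcal B$ vanishes on $\mathcal J_i$ and on $h(A)$. It also vanishes on $R-\chi(R)I$, so $\chi(R)\in\sigma_i(R)$ by (6). By (3), $\chi(R)=r(\lambda)$ for some $\lambda\in\tilde\sigma_i(A)$. Now $\chi(S_\lambda)=0$ and $\chi$ is continuous. Lemma 3 gives $h(\lambda)=\chi(h(A))=0$, contrary to the hypothesis.

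Now let $i\in\{1,\dots,5,7\}$. Then $h$ has no zero on $\tilde\sigma_6(A)\subseteq\tilde\sigma_i(A)$. By (7), its zero set in $K^\circ$ equals its zero set in $\tilde\sigma_8(A)$, which is compact. So $h$ vanishes identically on no component of $K^\circ$, since such a component would be a nonempty compact open subset of $\mathbb C$. By the identity theorem and compactness, $h$ has finitely many zeros $\lambda_1,\dots,\lambda_n$ in $K^\circ$, listed with multiplicity. By (2),
$$h=g\,s_{\lambda_1}\cdots s_{\lambda_n},$$
where $g\in\mathcal E$ has no zero on $\tilde\sigma_8(A)$.

The case $i=8$ gives $g(A)\in\Phi_8\subseteq\Phi_i$. No $\lambda_j$ lies in $\tilde\sigma_i(A)$, so each $S_{\lambda_j}$ lies in $\Phi_i$ by (3). By (F1), $h(A)=g(A)S_{\lambda_1}\cdots S_{\lambda_n}\in\Phi_i$. ∎

**Proof of Theorem A.** Apply Proposition 4 to the functions $h_\mu$ in (4). Part (a) gives the first inclusion, and part (b) gives the second. ∎

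**Remark.** The same proof applies to sectorial operators. One uses sectors in place of the sets $\Sigma_\varphi$, takes $M=K\cap\{0,\infty\}$ and $b=-1$, and omits the $c_2$ term in (1). The negative real axis lies in $\rho(A)$, so again $K^\circ\cap M=\emptyset$.

## 5. Proof of Theorem B

We use one more standard fact [10, Chapter III]. A bounded operator lies in $\Phi_9$ if and only if it is the direct sum of an invertible operator and a nilpotent operator. Equivalently, its resolvent has at most a pole at $0$.

**The inclusion.** By (4), it suffices to show that $h(A)\in\Phi_9$ whenever $h\in\mathcal E$ has no zero on $\tilde\sigma_9(A)$.

Let $Z$ be the zero set of $h$ in $K$. By (3), $r(\lambda)$ is a pole of the resolvent of $R$ for each $\lambda\in Z$. So the compact set $Z$ consists of isolated points of $K$, and it is finite. Let $\Pi_\lambda\in\mathcal B$ be the Riesz projection of $R$ at $r(\lambda)$, and put $\Pi=\sum_{\lambda\in Z}\Pi_\lambda$.

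Choose $m\ge 1$ with $S_\lambda^m\Pi_\lambda=0$ for all $\lambda\in Z$. Since $h(A)\in\overline{S_\lambda\mathcal B}$ by Lemma 3, we get $h(A)^m\Pi_\lambda=0$. Thus $h(A)$ is nilpotent on $\operatorname{ran}\Pi$.

Every character $\chi$ of $\mathcal B$ satisfies $\chi(R)=r(\lambda)$ for some $\lambda\in K$. By Lemma 3 and the contour formula for $\Pi$,
$$\chi(h(A)+\Pi)=h(\lambda)+\mathbf 1_Z(\lambda)\ne0.$$
So $h(A)+\Pi$ is invertible, and hence $h(A)$ is invertible on $\ker\Pi$. Therefore $h(A)\in\Phi_9$.

**Strictness.** On $\ell^2$, let $A$ be the diagonal operator $Ae_n=\mathrm i n^2e_n$ ($n\ge1$) with its maximal domain. It is skew-adjoint, hence bisectorial-like with $a=0$ and $\omega=\pi/2$. Here $M=\{\infty\}$. On $\mathbb C\setminus\mathbb R$, use the principal branch to define
$$w(z)=(-z^2)^{1/4},\qquad f(z)=e^{-2\pi w(z)}\sin(\pi w(z)).$$
The function $f$ is nowhere locally constant. Since $|\arg w|<\pi/4$,
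$$|f(z)|\le e^{-2\pi\operatorname{Re}w+\pi|\operatorname{Im}w|}\le e^{-\pi\sqrt{|z|/2}}.$$
Hence $f\in\mathcal E$ and $f(\infty)=0$.

We have $w(\mathrm in^2)=n$, so (1) and Cauchy's formula give $f(A)e_n=f(\mathrm in^2)e_n=0$. Thus $f(A)=0$ and $\tilde\sigma_9(f(A))=\emptyset$. On the other hand, $D(A^k)\ne D(A^{k+1})$ for every $k$. So $\infty\in\tilde\sigma_9(A)$, and $0\in f(\tilde\sigma_9(A))$. ∎
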